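\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[total={6.25truein,9truein},centering]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OD}{\mathcal{O}_D}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\nm}[1]{\lVert #1 \rVert}

\begin{document}

\title[A short proof of equidistribution of Gross points]
{A short proof of the equidistribution of \\ Gross points over $\F_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sparse equidistribution theorem of El-Guindy,
Masri, Papanikolas, and Zeng for Gross points over $\F_q(t)$, with an effective
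constant independent of $q$. Apart from the period formula and the Riemann
hypothesis over function fields, the proof needs only two elementary lemmas.
The first bounds both the central value and the class number by summing a
geometric series. The second controls all the Petersson norms at once by
applying Bessel's inequality to one edge of the Bruhat-Tits tree.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Michel \cite{Michel} showed that Gross points over $\mathbb{Q}$ remain
equidistributed when the class group is replaced by a subgroup of small index.
This is one instance of the sparse equidistribution problems surveyed by Michel
and Venkatesh \cite{MV}. Over $\F_q(t)$, El-Guindy, Masri, Papanikolas, and
Zeng \cite[Thm.~1.3]{EMPZ} obtained the corresponding theorem with an error
term of Lindel\"of strength in both the discriminant and the level. The purpose
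of this note is to give a simpler proof of their theorem; see
Theorem~\ref{main}.

\subsection{Gross points}

Let $q$ be an odd prime power, $A=\F_q[t]$, and $k=\F_q(t)$, and put
$\nm{a}:=q^{\deg(a)}$ for $a \in A$. Throughout, $P_0 \in A$ is monic and
irreducible with $\deg(P_0)\geq 3$, and $D \in A$ is irreducible of odd degree
$2g+1$, with $P_0$ inert in $K=k(\sqrt{D})$. We write $\OD=A[\sqrt{D}]$ and
$h(D)=|\Pic(\OD)|$.

Let $R$ be a maximal $A$-order in the quaternion algebra $B/k$ ramified exactly
at $P_0$ and $\infty$, and let a hat denote finite adelization. The components
of the definite Shimura curve of level $P_0$ are indexed by the finite set
\[
\mathcal{S}:=\hat{R}^{\times}\backslash \hat{B}^{\times}/B^{\times}
=\{e_1,\ldots,e_n\}.
\]
If $b_i \in \hat{B}^{\times}$ represents $e_i$, set
\[
R_i:=B\cap b_i^{-1}\hat{R}b_i, \qquad w_i:=\frac{|R_i^{\times}|}{q-1}\geq 1,
\qquad \mu_{P_0}(e_i):=\frac{w_i^{-1}}{w_1^{-1}+\cdots+w_n^{-1}}.
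\]

A \emph{Gross point} $x$ of discriminant $D$ is the $B^{\times}$-orbit of a
pair $(b,\iota)$, where $b\in \hat{R}^{\times}\backslash\hat{B}^{\times}$ and
$\iota:K\to B$ is a $k$-embedding with
$\iota(K)\cap b^{-1}\hat{R}b=\iota(\OD)$. Its component $[x]\in\mathcal{S}$ is
the double coset of $b$. A class $\sigma\in\Pic(\OD)$, represented by an idele
$a\in\hat{K}^{\times}$, sends $x$ to $x^{\sigma}:=(b\hat{\iota}(a),\iota)$; see
\cite[\S 1]{WY}.

\subsection{The equidistribution theorem}

Fix a Gross point $x$ of discriminant $D$ and a subgroup $G<\Pic(\OD)$, and let
\[
N_i:=\#\{\sigma\in G:~[x^{\sigma}]=e_i\}.
\]

\begin{theorem}\label{main}
For every $\varepsilon>0$ and every $1\leq i\leq n$,
\[
\frac{N_i}{|G|}=\mu_{P_0}(e_i)+O_{\varepsilon}\left([\Pic(\OD):G]\,q^{1/4}
\nm{P_0}^{\varepsilon}\nm{D}^{-1/4+\varepsilon}\right).
\]
The implied constant is effective and depends only on $\varepsilon$.
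\end{theorem}

This contains \cite[Thm.~1.3]{EMPZ}, which has $q^{5/4}$ in place of $q^{1/4}$.
The applications made there, to subgroups of index at most $\nm{D}^{\eta}$ with
$\eta<1/4$ and to supersingular reduction of CM Drinfeld modules, follow from
it as before.

\subsection{Relation to earlier work}

We keep the strategy of \cite{Michel, EMPZ}, which is to express Weyl sums
through central values. We also keep the two main results which \cite{EMPZ}
takes from the literature: the period formula of Papikian \cite{P} and Wei and
Yu \cite{WY}, and the Riemann hypothesis of Weil, Drinfeld, and Deligne. To
pass from these to the theorem, \cite{EMPZ} uses
\begin{enumerate}
\item a Lindel\"of bound, proved following Altu\u{g} and Tsimerman \cite{AT}
by contour integration, a smoothed explicit formula, and two auxiliary
inequalities for the contribution of the zeros;
\item a separately quoted Siegel-type bound for $h(D)$;
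\item Papikian's bound
$\langle f,f\rangle_{P_0}\gg_{\varepsilon}\nm{P_0}^{1-\varepsilon}$ for the
Petersson norm of each newform;
\item the dimension formula for the space of cusp forms.
\end{enumerate}
Here (1) and (2) are replaced by Lemma~\ref{values}, whose proof takes a
geometric mean of two trivial bounds. Inputs (3) and (4) are not needed at all.
They serve only to bound $\sum_f \langle f,f\rangle_{P_0}^{-1}$, and
Lemma~\ref{weights} shows directly that this sum is at most $1/(q-1)$.

\begin{remark}
Both lemmas adapt classical ideas. The two trivial bounds, on power sums of
zeros, are used at $s=1$ in \cite[Lem.~3.3]{AT}. Bucur, Costa, David,
Guerreiro, and Lowry-Duda \cite[Thm.~5.1]{BCDGL} reach the critical line for
Dirichlet $L$--functions by inserting power sums into an inequality of Carneiro
and Vaaler. Our geometric mean plays the role of the three circles theorem in
Littlewood's argument \cite[Thm.~14.2]{T}, and the comparison of $L(1/2)$ with
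$L(1/2+\varepsilon)$ one zero at a time is familiar from Soundararajan's work
\cite{S}. For fixed $q$, the bounds of \cite{AT, BCDGL, EMPZ} are sharper than
Lemma~\ref{values}, but the theorem makes no use of the extra precision.
Lemma~\ref{weights} is the analog of bounding a sum of harmonic weights by the
norm of a Poincar\'e series \cite[Ch.~14]{IK}.
\end{remark}

\begin{remark}
Saettone \cite{Sa} and Alvarado and P\'erez-Pi\~na \cite{AP} have recently
proved equidistribution theorems for CM points in which the algebra is split at
$\infty$ and the level is fixed. The first obtains its Lindel\"of bound from
Littlewood's argument, and the second quotes bounds such as that of
\cite{BCDGL}. Their results do not include Theorem~\ref{main}.
\end{remark}

\section{Forms of Drinfeld type and their $L$--functions}

This section fixes normalizations and states the Riemann hypothesis in the form
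we use.

Let $k_{\infty}=\F_q((t^{-1}))$, and let $\mathcal{I}$ be the group of matrices
in $\GL_2(\F_q[[t^{-1}]])$ which are upper triangular modulo $t^{-1}$. Then
$\mathcal{E}:=\GL_2(k_{\infty})/k_{\infty}^{\times}\mathcal{I}$ is the set of
oriented edges of the Bruhat-Tits tree. Let $\Gamma=\Gamma_0(P_0)$ be the group
of matrices in $\GL_2(A)$ whose lower left entry is divisible by $P_0$, and let
$\Gamma_y$ be the stabilizer of $y\in\mathcal{E}$. The Petersson product of two
finitely supported functions on $\Gamma\backslash\mathcal{E}$ is
\begin{equation}\label{petersson}
\langle f_1,f_2\rangle_{P_0}:=\sum_{y\in\Gamma\backslash\mathcal{E}}
\frac{q-1}{|\Gamma_y|}\,f_1(y)\overline{f_2(y)}.
\end{equation}
(Some authors halve this, which would change only absolute constants below.)
The cusp forms of Drinfeld type are the finitely supported functions which are
harmonic cochains on the tree. Such a form has a Fourier expansion
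\begin{equation}\label{fourier}
f\begin{pmatrix} t^{-r} & u\\ 0 & 1\end{pmatrix}
=q^{2-r}\sum_{\substack{0\neq a\in A\\ \deg(a)\leq r-2}}\lambda_f(a)\psi(au),
\end{equation}
where $\psi$ is the standard additive character of $k_{\infty}/A$ and
$\lambda_f(a)$ depends only on the ideal $(a)$; see \cite{Ge} and
\cite[\S 2]{WY}. Let $\mathcal{F}$ be the set of newforms of level $P_0$,
normalized by $\lambda_f(1)=1$. They are pairwise orthogonal.

Let $f\in\mathcal{F}$, and write $q_v=q^{\deg(v)}$ for a place $v$ of $k$. For
$v\neq P_0,\infty$, let $\gamma_{v,1},\gamma_{v,2}$ be the roots of
$X^2-\lambda_f(v)X+q_v$. At $P_0$ take instead the pair $\lambda_f(P_0),0$, and
at $\infty$ the pair $1,0$. For a character $\chi$ of $\Pic(\OD)$, the
Rankin-Selberg $L$--function is
\[
L(f\times\chi,s):=\prod_{v}\prod_{\mathfrak{p}\mid v}\prod_{j=1}^{2}
\Bigl(1-\chi(\mathfrak{p})
\bigl(\gamma_{v,j}\,q_v^{-s-1/2}\bigr)^{\nu(\mathfrak{p})}\Bigr)^{-1}.
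\]
Here $\mathfrak{p}$ is a place of $K$, $\nu(\mathfrak{p})\in\{1,2\}$ is its
residue degree over $v$, and $\chi(\mathfrak{p})=1$ if
$\mathfrak{p}\mid\infty$.

We also need $L(\chi_K,s)=\zeta_K(s)/\zeta_k(s)$, where $\chi_K$ is the
quadratic character of $K/k$. The field $K$ has genus $g$ and a single infinite
place, of degree one, so (see \cite[Chs.~5, 14]{R})
\begin{equation}\label{classnumber}
h(D)=L(\chi_K,0)=q^{g}L(\chi_K,1).
\end{equation}

\begin{theorem}[Weil, Drinfeld, Deligne]\label{RH}
Let $L(s)$ be $L(\chi_K,s)$ or $L(f\times\chi,s)$. Then, for
$\mathrm{Re}(s)>1$,
\begin{equation}\label{shape}
L(s)=\prod_v\prod_{j=1}^{4}(1-\beta_{v,j}\,q_v^{-s})^{-1}
=\prod_{j=1}^{m}(1-\alpha_j q^{1/2-s}),
\qquad |\beta_{v,j}|\leq 1,\quad |\alpha_j|=1.
\end{equation}
In the first case $m=2g$, and in the second $m=2\deg(P_0)+2\deg(D)-5$.
\end{theorem}

The first case is Weil's theorem. The second is quoted in \cite{EMPZ} with
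$m=O(\deg(P_0)+\deg(D))$, and we recall where the exact degree comes from.
Drinfeld's reciprocity law \cite{Dr} (see also \cite[\S 9]{De1}) attaches to
$f$ an $\ell$-adic sheaf of rank two, pure of weight one, whose local factors
are given by the $\gamma_{v,j}$. In particular
$|\gamma_{v,j}|\leq q_v^{1/2}$. The sheaf is lisse except at $P_0$ and
$\infty$, where its monodromy is unipotent and nontrivial. Pull it back to the
curve of $K$ and twist by the unramified character $\chi$. The result is
geometrically semisimple \cite[3.4.1]{De2} and still has nontrivial unipotent
monodromy, so it is geometrically irreducible. Its middle extension therefore
has cohomology only in degree one. That group is pure of weight two
\cite[3.2.3]{De2}, and by the Grothendieck-Ogg-Shafarevich formula its
dimension is $2(2g-2)+2\deg(P_0)+1=m$.

\section{Bounding the values $L(1/2)$ and $L(1)$}

The following lemma supplies both the Lindel\"of bound and the class number
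bound.

\begin{lemma}\label{values}
Let $0<\varepsilon\leq 1/2$. There is an effective constant $C_{\varepsilon}$,
depending only on $\varepsilon$, such that every $L(s)$ of the form
\eqref{shape} satisfies
\[
|L(1)|^{-1}\leq C_{\varepsilon}\,q^{\varepsilon m/2}
\qquad\text{and}\qquad
|L(1/2)|\leq C_{\varepsilon}\,q^{\varepsilon m}.
\]
\end{lemma}

\begin{proof}
Put $p_r:=\alpha_1^r+\cdots+\alpha_m^r$ for $r\geq 1$. Comparing the
coefficients of $q^{-rs}$ in the logarithms of the two products in
\eqref{shape} gives
\[
q^{r/2}|p_r|\leq 4\sum_{\deg(v)\mid r}\deg(v)=4(q^r+1).
\]
Thus $|p_r|\leq 8q^{r/2}$. Since also $|p_r|\leq m$, we have
\[
|p_r|\leq m^{1-\varepsilon}(8q^{r/2})^{\varepsilon}
\leq 3m^{1-\varepsilon}q^{r\varepsilon/2}.
\]
Hence for real $s\geq 1/2+\varepsilon$, using $\log(q)>1$,
\[
\bigl|\log|L(s)|\bigr|\leq\sum_{r=1}^{\infty}\frac{|p_r|}{r}\,q^{-r\varepsilon}
\leq\frac{3m^{1-\varepsilon}}{q^{\varepsilon/2}-1}
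\leq\frac{6m^{1-\varepsilon}}{\varepsilon}.
\]
Let
$C_{\varepsilon}:=\max_{y\geq 0}\exp(6y^{1-\varepsilon}/\varepsilon-\varepsilon y/2)$.
Then
\begin{equation}\label{offline}
|L(s)|^{\pm 1}\leq C_{\varepsilon}\,q^{\varepsilon m/2}
\qquad (s\geq 1/2+\varepsilon),
\end{equation}
and $s=1$ gives the first claim. For $|\alpha|=1$ and $\rho=q^{-\varepsilon}$
we have
\[
|1-\rho\alpha|^2=(1-\rho)^2+\rho|1-\alpha|^2\geq\rho|1-\alpha|^2.
\]
Multiplying over $\alpha=\alpha_1,\ldots,\alpha_m$ gives
$|L(1/2)|\leq q^{\varepsilon m/2}|L(1/2+\varepsilon)|$, so the second claim
also follows from \eqref{offline}.
\end{proof}

\section{The period formula and its weights}

Let $V$ be the real vector space with basis $e_1,\ldots,e_n$ and inner product
$\langle e_i,e_j\rangle=w_i\delta_{ij}$, extended to a Hermitian form on
$V\otimes\C$. Put $e^{*}:=\sum_i w_i^{-1}e_i$. Its orthogonal complement $V^0$
consists of the vectors whose coordinates sum to zero. For a character $\chi$
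of $\Pic(\OD)$, let
\[
c_{\chi}:=\sum_{\sigma\in\Pic(\OD)}\overline{\chi(\sigma)}\,[x^{\sigma}]
\in V\otimes\C.
\]
We quote the Jacquet-Langlands correspondence and the analog of Gross's formula
from \cite{P} and \cite[\S 2 and Thm.~3.3]{WY}, in the same form as
\cite[\S 5]{EMPZ}.

\begin{theorem}[Papikian, Wei--Yu]\label{period}
The space $V^0$ has an orthonormal basis $\{e_f:~f\in\mathcal{F}\}$ of Hecke
eigenvectors, and for all $f\in\mathcal{F}$ and all $\chi$,
\begin{equation}\label{gross}
|\langle c_{\chi},e_f\rangle|^2
=q^{g+1}\,\frac{L(f\times\chi,1/2)}{\langle f,f\rangle_{P_0}}.
\end{equation}
\end{theorem}

The weights $\langle f,f\rangle_{P_0}^{-1}$ in \eqref{gross} are easy to sum,
because there is an edge on which all the normalized newforms take the same
nonzero value.

\begin{lemma}\label{weights}
We have
\[
\sum_{f\in\mathcal{F}}\frac{1}{\langle f,f\rangle_{P_0}}\leq\frac{1}{q-1}.
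\]
\end{lemma}

\begin{proof}
Let $y\in\mathcal{E}$ be the edge represented by $\mathrm{diag}(t^{-2},1)$.
Taking $r=2$ and $u=0$ in \eqref{fourier} shows that $f(y)=q-1$ for every
$f\in\mathcal{F}$.

A matrix $\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)\in\Gamma$
has determinant in $\F_q^{\times}$, so it fixes $y$ exactly when
$\left(\begin{smallmatrix}a&t^2b\\ t^{-2}c&d\end{smallmatrix}\right)\in\mathcal{I}$.
This forces $a,d\in\F_q$, $b=0$, and $\deg(c)\leq 1$, and then $c=0$ because
$P_0\mid c$. So $\Gamma_y$ is the diagonal subgroup, of order $(q-1)^2$.

Let $\delta$ be the indicator function of the class of $y$ in
$\Gamma\backslash\mathcal{E}$. By \eqref{petersson} we have
$\langle f,\delta\rangle_{P_0}=1$ and
$\langle\delta,\delta\rangle_{P_0}=1/(q-1)$. The lemma is now Bessel's
inequality
\[
\sum_{f\in\mathcal{F}}
\frac{|\langle f,\delta\rangle_{P_0}|^2}{\langle f,f\rangle_{P_0}}
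\leq\langle\delta,\delta\rangle_{P_0}. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

We may assume that $\varepsilon\leq 1/2$. Let $\Lambda$ be the maximum of
$|L(f\times\chi,1/2)|$ over all $f\in\mathcal{F}$ and all characters $\chi$ of
$\Pic(\OD)$, and put
\[
z:=\sum_{\sigma\in G}[x^{\sigma}]=\sum_{i=1}^{n}N_ie_i.
\]
By orthogonality of characters, $z$ is the average of the $c_{\chi}$ over those
$\chi$ which are trivial on $G$. So \eqref{gross} gives
\[
\langle z,e_f\rangle^2\leq\max_{\chi}|\langle c_{\chi},e_f\rangle|^2
\leq\frac{q^{g+1}\Lambda}{\langle f,f\rangle_{P_0}}.
\]
The vector $\sum_i\bigl(N_i-|G|\mu_{P_0}(e_i)\bigr)e_i$ lies in $V^0$ and
differs from $z$ by a multiple of $e^{*}$. By Parseval's identity and
Lemma~\ref{weights},
\begin{equation}\label{key}
\sum_{i=1}^{n}w_i\bigl(N_i-|G|\mu_{P_0}(e_i)\bigr)^2
=\sum_{f\in\mathcal{F}}\langle z,e_f\rangle^2
\leq\frac{q^{g+1}}{q-1}\,\Lambda\leq\frac{3}{2}\,q^{g}\Lambda.
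\end{equation}

Theorem~\ref{RH}, Lemma~\ref{values}, and \eqref{classnumber} give
\[
\Lambda\leq C_{\varepsilon}\nm{P_0}^{2\varepsilon}\nm{D}^{2\varepsilon},
\qquad
\frac{1}{|G|}=\frac{[\Pic(\OD):G]}{q^{g}L(\chi_K,1)}
\leq C_{\varepsilon}[\Pic(\OD):G]\,q^{-g}\nm{D}^{\varepsilon/2}.
\]
Divide \eqref{key} by $|G|^2$ and use $q^{-g}=q^{1/2}\nm{D}^{-1/2}$ to obtain
\[
\sum_{i=1}^{n}w_i\left(\frac{N_i}{|G|}-\mu_{P_0}(e_i)\right)^2
\leq\frac{3}{2}\,C_{\varepsilon}^3\,[\Pic(\OD):G]^2\,q^{1/2}
\nm{P_0}^{2\varepsilon}\nm{D}^{-1/2+3\varepsilon}.
\]
Since $w_i\geq 1$, the theorem follows on keeping a single term on the left,
taking square roots, and rescaling $\varepsilon$. \qed

\begin{remark}
Any proof of the theorem must contain a Lindel\"of bound. Indeed, fix $q$,
$P_0$, and $f$, and take $G=\Pic(\OD)$. Since $\langle e^{*},e_f\rangle=0$,
Theorem~\ref{main} and the elementary bound $h(D)\ll\nm{D}^{1/2+\varepsilon}$
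give $\langle c_{1},e_f\rangle\ll\nm{D}^{1/4+2\varepsilon}$ for the trivial
character. By \eqref{gross}, this says that
$L(f\times 1,1/2)\ll\nm{D}^{4\varepsilon}$.
\end{remark}

\end{document}
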